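# Uniformly antisymmetric functions have infinite range

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The following notion, due to Evans and Larson and to Kostyrko, describes the complete failure of symmetric continuity. For background see Thomson's monograph [10].

**Definition.** Let $V$ be a nonzero subspace of $\mathbf R$ over $\mathbf Q$. A function $f:V\to\mathbf R$ is *uniformly antisymmetric* if each $x\in V$ has some $d(x)>0$ with $|f(x+h)-f(x-h)|\ge d(x)$ for all $h\in V$, $0<h<d(x)$.

Ciesielski and Larson [4] found such a function from $\mathbf R$ to $\omega$, and asked whether the range can be finite, or at least bounded. A bounded example was given by Ciesielski and Shelah [6]. The finite case, Problem 2(a) in [3], has to our knowledge remained open. Two values were excluded by Kostyrko [8] and three by Ciesielski [1]. Both bounds follow from complete subgraphs of the graph joining $x-h$ to $x+h$ for $0<h<d(x)$, but under CH this graph need not contain $K_5$ [2]. Komjáth and Shelah [7] showed that two values suffice on every countable set. They also proved (Theorem 7 of [7]) that for every $f$ on $\mathbf R$ with finite range some set
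$$S_x=\{h>0: f(x-h)=f(x+h)\}$$
is infinite. Their theorem does not provide small $h$.

We solve the problem in ZFC: **no uniformly antisymmetric function on $\mathbf R$ has finite range.** In fact, if the range is finite, then the set of those $x$ for which $S_x$ accumulates at $0$ is nonmeager in every interval and has full outer measure. (With no restriction on the range, the set of points of weak symmetric continuity can be arbitrary [9].)

We then consider two natural strengthenings. The first asks that $f(x)$ agree with $f(x\pm h)$ as well. For two values this was proved by Ciesielski, Muthuvel and Nowik [5]. We show that it holds for all finite ranges if and only if $2^{\aleph_0}>\aleph_\omega$. The second asks how large the range of a bounded uniformly antisymmetric function must be. We show that it has at least two accumulation points, while under CH its closure can be countable.

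Some questions are not settled here. By our results, a subspace carrying a uniformly antisymmetric function with finite range is meager, null, and of cardinality less than $\aleph_\omega$. We do not know if it must be countable. We also do not know if a range with countable compact closure exists in ZFC, or if finitely many accumulation points can suffice.

**Notation.** $V$ is always a nonzero $\mathbf Q$-subspace of $\mathbf R$, so it is dense. A *finite coloring* is a function with finite range. For a function $f$ on $V$, only $h\in V$ are allowed in $S_x$, and
$$E(f)=\{x\in V: S_x \text{ accumulates at } 0\}.$$
Thus a real-valued finite coloring is uniformly antisymmetric exactly when $E(f)=\emptyset$. Intervals are open and nonempty. An ordinal is the set of smaller ordinals, and CH is the continuum hypothesis.

## 1. Finite range

**Theorem 1.** *If $V$ is nonmeager and $f$ is a finite coloring of $V$, then $E(f)$ is nonmeager in every interval. In particular, every uniformly antisymmetric function on $\mathbf R$ has infinite range.*

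We shall join a point $b=z+s-w$ to points $a_i=w+c_i$ representing all colors available to $b$. The midpoint of $a_i$ and $b$ does not depend on $w$, so $w$ can be used to bring the two points close. Joining one vertex to representatives of all colors is the device of Zykov's construction of graphs with large chromatic number [13].

**Proof.** Assume that $E(f)\cap U$ is meager for some interval $U$. For $x\in (V\cap U)\setminus E(f)$ choose $d(x)>0$ such that

(1) if $a,b\in V$, $a+b=2x$ and $0<|a-b|<d(x)$, then $f(a)\ne f(b)$.

Call $(Z,J)$ a *pair* if $Z\subseteq V$ is nonmeager, $J$ is an interval, and $Z+J\subseteq U$. Pairs exist, as $V$ is nonmeager in some arbitrarily short intervals. A color $i$ *occurs* in $(Z,J)$ if, for some $c\in V\cap J$, the set $\{z\in Z:f(z+c)=i\}$ is nonmeager. At least one color occurs in every pair.

Fix a pair $(Z,J)$ in which the fewest colors occur, and name these colors $1,\dots,k$. Then:

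(2) if $Z'\subseteq Z$ is nonmeager and $J'\subseteq J$ is an interval, then each of $1,\dots,k$ occurs in $(Z',J')$;

(3) if $c\in V\cap J$, then $f(z+c)\in\{1,\dots,k\}$ for all $z\in Z$ outside a meager set.

Say that a set *fills* an interval if it is nonmeager in every subinterval. A nonmeager subset of an interval fills some subinterval, which can be taken as short as we wish.

Let $I$ be an interval, shorter than $J$, that is filled by $Z$. Choose $s\in V$ with $s-I\subseteq J$, and fix $w_0\in Z\cap I$. For $0\le i\le k$ we construct numbers $c_i\in V\cap J$, intervals $I_i\subseteq I$ and $L_i=2I_i+c_i-s$, and sets
$$Z\supseteq W_0\supseteq\dots\supseteq W_k,\qquad Z\supseteq Z_0\supseteq\dots\supseteq Z_k$$
with the following properties.

(4) $W_i\subseteq I_i$ and $W_i$ fills $I_i$; also $Z_i\subseteq L_i$ and $Z_i$ fills $L_i$.

(5) If $i\ge1$ and $w\in W_i$, then $f(w+c_i)=i$.

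(6) If $i\ge1$ and $z\in Z_i$, then $x_i(z)=(z+s+c_i)/2$ lies in $U\setminus E(f)$, and $d(x_i(z))$ exceeds the length of $L_i$.

Put $c_0=s-w_0$. Since $2w_0+c_0-s=w_0\in I$, a short enough interval $I_0\subseteq I$ around $w_0$ has $L_0\subseteq I$. Let $W_0=Z\cap I_0$ and $Z_0=Z\cap L_0$.

Suppose step $i-1$ is complete. Choose a short interval $I'$ around the midpoint of $I_{i-1}$, and a short interval $J'$ around $c_{i-1}$, so that
$$I'\subseteq I_{i-1},\qquad J'\subseteq J,\qquad 2I'+J'-s\subseteq L_{i-1}.$$
By (2) there is a $c_i\in V\cap J'$ for which
$$W=\{w\in W_{i-1}\cap I': f(w+c_i)=i\}$$
is nonmeager. Let $W$ fill the interval $I''\subseteq I'$, and put $L=2I''+c_i-s$. Then $L\subseteq L_{i-1}$, so $Z_{i-1}\cap L$ is nonmeager.

For $z\in Z$, the point $x_i(z)$ is the midpoint of $z+c_0$ and $w_0+c_i$. Both lie in $Z+J$, so $x_i(z)\in V\cap U$. Only meagerly many $z\in Z$ have $x_i(z)\in E(f)$. Hence, for some $\delta>0$, the set
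$$Y=\{z\in Z_{i-1}\cap L: x_i(z)\notin E(f),\ d(x_i(z))>\delta\}$$
is nonmeager. Let $L_i\subseteq L$ be an interval of length less than $\delta$ that is filled by $Y$. Put
$$I_i=(L_i+s-c_i)/2\subseteq I'',\qquad W_i=W\cap I_i,\qquad Z_i=Y\cap L_i.$$
This gives (4)–(6).

Now pick $w\in W_k$ and set $a_i=w+c_i$ for $1\le i\le k$. By (5), $f(a_i)=i$. Since $s-w\in V\cap J$, by (3) we can pick $z\in Z_k$ such that $b=z+s-w$ has a color $i\in\{1,\dots,k\}$ and differs from $a_1,\dots,a_k$. The midpoint of $a_i$ and $b$ is $x_i(z)$. Both $z$ and $2w+c_i-s$ lie in $L_i$, so (6) gives
$$0<|b-a_i|=|z-(2w+c_i-s)|<d(x_i(z)).$$
As $f(b)=f(a_i)$, this contradicts (1). ∎

A set of positive measure may be nowhere dense, so for the measure version we replace intervals by planar sets and use density points.

**Theorem 2.** *If $V$ is not null and $f$ is a finite coloring of $V$, then $E(f)$ meets every Borel set of positive measure.*

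**Proof.** For $X\subseteq\mathbf R$ let $X^*$ denote a Borel hull of $X$. This is a Borel superset of $X$ whose Borel subsets of positive measure all meet $X$ in nonnull sets. It can be chosen inside any given Borel superset of $X$. As $V$ is nonnull and invariant under a dense group of translations, we may take $V^*=\mathbf R$.

Assume that a Borel set $U$ of positive measure misses $E(f)$. For $x\in V\cap U$ choose $d(x)$ as in (1).

A *pair* is now $(Z,D)$, where $Z\subseteq V$, and $D\subseteq Z^*\times\mathbf R$ is a Borel set of positive planar measure with $z+c\in U$ for all $(z,c)\in D$. For example, $(V,\{(z,c):z+c\in U\})$ is a pair. A color $i$ *occurs* in $(Z,D)$ if
$$\{z\in Z:(z,c)\in D,\ f(z+c)=i\}$$
is nonnull for a nonnull set of $c\in V$. By Fubini's theorem some color occurs in every pair. Fix a pair $(Z,D)$ in which the fewest colors occur, say $1,\dots,k$. Then:

(7) each of $1,\dots,k$ occurs in every pair $(Z',D')$ with $Z'\subseteq Z$, $D'\subseteq D$;

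(8) there is a null set $N$ such that, for $c\in V\setminus N$, almost all $z\in Z$ with $(z,c)\in D$ have $f(z+c)\in\{1,\dots,k\}$.

By Fubini's theorem and $V^*=\mathbf R$, there is a density point $(w_0,c_0)$ of $D$ with $s=w_0+c_0\in V$. The invertible affine maps
$$(w,z)\mapsto(z,s-w),\qquad (w,z)\mapsto(w,s+z-2w)$$
both send $(w_0,w_0)$ to $(w_0,c_0)$. Therefore
$$P_0=\{(w,z):(z,s-w)\in D,\ (w,s+z-2w)\in D\}$$
has positive measure. Put $W_0=Z_0=Z$, and note that $P_0\subseteq W_0^*\times Z_0^*$.

Let $1\le i\le k$. Suppose we have $W_{i-1},Z_{i-1}\subseteq Z$ and a Borel set $P_{i-1}\subseteq P_0\cap(W_{i-1}^*\times Z_{i-1}^*)$ of positive measure. Discarding a null set, we may assume that every point of $P_{i-1}$ is a density point of it. Apply (7) to $W_{i-1}$ and
$$D'=\{(w,s+z-2w):(w,z)\in P_{i-1}\}.$$
We get $c_i\in V$ such that
$$W_i=\{w\in W_{i-1}:(w,c_i)\in D',\ f(w+c_i)=i\}$$
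is nonnull. Choose $W_i^*$ inside $\{w:(w,c_i)\in D'\}$, and write
$$\ell_i(w)=2w+c_i-s,\qquad x_i(z)=(z+s+c_i)/2.$$

For $w\in W_i^*$ we have $(w,\ell_i(w))\in P_{i-1}$ and $x_i(\ell_i(w))=w+c_i\in U$. In particular $\ell_i(W_i^*)\subseteq Z_{i-1}^*$. Hence, for some $\delta_i>0$,
$$Z_i=\{z\in Z_{i-1}\cap \ell_i(W_i^*):d(x_i(z))>\delta_i\}$$
is nonnull. Choose $Z_i^*\subseteq\ell_i(W_i^*)$, and let $z'\in Z_i^*$ be a density point of $Z_i^*$. Then $(\ell_i^{-1}(z'),z')$ is a density point of both $W_i^*\times Z_i^*$ and $P_{i-1}$. Thus
$$P_i=\{(w,z)\in P_{i-1}\cap(W_i^*\times Z_i^*):|z-\ell_i(w)|<\delta_i\}$$
has positive measure, and the construction continues.

By Fubini's theorem we can pick $w\in W_k$ such that $s-w\notin N$ and $\{z:(w,z)\in P_k\}$ has positive measure. This section meets $Z_k$ in a nonnull set, and its points satisfy $(z,s-w)\in D$. By (8) it contains some $z\in Z_k$ such that $b=z+s-w$ has a color $i\in\{1,\dots,k\}$ and differs from all the points $a_j=w+c_j$, $1\le j\le k$. Then $f(a_i)=f(b)$, the midpoint of $a_i$ and $b$ is $x_i(z)$, and
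$$0<|b-a_i|=|z-\ell_i(w)|<\delta_i<d(x_i(z)).$$
This contradicts (1). ∎

**Theorem 3.** *The range of a bounded uniformly antisymmetric function $f:\mathbf R\to\mathbf R$ has at least two accumulation points.*

**Proof.** Otherwise there is a $y$ such that each neighborhood of $y$ contains all but finitely many values of $f$. Let $\varepsilon=d(0)$, with $d$ as in the Definition. If $0<a<\varepsilon$, then at least one of $f(a)$, $f(-a)$ is at distance at least $\varepsilon/2$ from $y$. For such $a$ put
$$g(a)=\begin{cases}(0,f(a))&\text{if }|f(a)-y|\ge\varepsilon/2,\\ (1,f(-a))&\text{otherwise,}\end{cases}$$
and let $g$ be constant elsewhere. Then $g$ is a finite coloring.

If $x\pm h\in(0,\varepsilon)$ and $g(x-h)=g(x+h)$, then $f(x-h)=f(x+h)$ or $f(-x+h)=f(-x-h)$. For fixed $x$ both are impossible for small $h>0$. So $E(g)$ misses $(0,\varepsilon)$, contrary to Theorem 1. ∎

## 2. When the center has the same color

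**Definition** ([5]). A finite coloring $f$ of $V$ is *weakly symmetric at $x$* if $f(x-h)=f(x)=f(x+h)$ for arbitrarily small positive $h\in V$.

The next two theorems show that $V$ has a nowhere weakly symmetric finite coloring if and only if $|V|<\aleph_\omega$. Since $2^{\aleph_0}\neq\aleph_\omega$, it follows that every finite coloring of $\mathbf R$ is weakly symmetric somewhere if and only if $2^{\aleph_0}>\aleph_\omega$. The closest earlier construction is in [5]: under CH, two colors suffice if countably many $h$ are disregarded at each $x$.

**Theorem 4.** *If $n<\omega$ and $|V|\le\aleph_n$, then $V$ has a nowhere weakly symmetric coloring with $2^{n+1}$ colors.*

**Proof.** We use induction on $n$. The case $n=0$ follows from Theorem 1 of [7], which states that every countable set of reals carries a uniformly antisymmetric function into $\{0,1\}$.

Let $n>0$, and let $\{b_\alpha:\alpha<\kappa\}$ be a basis of $V$, where $\kappa\le\omega_n$. The span $V_\alpha$ of $\{b_\beta:\beta\le\alpha\}$ has cardinality at most $\aleph_{n-1}$. So it has a nowhere weakly symmetric coloring $f_\alpha$ with colors from a fixed set of size $2^n$.

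For a rational $q\ne0$ put $\chi(q)=\operatorname{sgn}(q)(-1)^{v(q)}$, where $v(q)$ is the exponent of $2$ in $q$. Then $\chi(-q)=\chi(2q)=-\chi(q)$. For $a\ne0$ let $\alpha(a)$ be the largest index in the expansion of $a$, and let $q(a)$ be the corresponding coefficient. Define
$$f(a)=\bigl(\chi(q(a)),\,f_{\alpha(a)}(a)\bigr),$$
and give $0$ any of these colors.

As $f(h)\neq f(-h)$ for $h\ne0$, $f$ is not weakly symmetric at $0$. Suppose that $0<h<|x|$ and that $x-h$, $x$, $x+h$ have the same color. Let $\alpha$ be the largest index in their expansions. Their coefficients at $b_\alpha$ form an arithmetic progression that is not identically zero. If one term were zero, the other two would be $q,-q$ or $q,2q$, and $\chi$ would distinguish them. So all three points have largest index $\alpha=\alpha(x)$, and $f_{\alpha(x)}$ is constant on them. This is impossible for sufficiently small $h$. ∎

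The choice of the points $e_j$ in the next proof follows Theorems 4 and 5 of [7].

**Theorem 5.** *If $1\le n<\omega$ and $|V|\ge\aleph_n$, then every coloring $f$ of $V$ with $n$ colors is weakly symmetric at some point.*

**Proof.** Assume not. For $x\in V$ choose $d(x)>0$ such that $f$ is not constant on $\{x-h,x,x+h\}$ when $h\in V$, $0<|h|<d(x)$. Fix subspaces $V_0\subseteq\dots\subseteq V_n\subseteq V$ with $|V_j|=\aleph_j$.

We choose $e_j\in V_j$ in the order $j=n,n-1,\dots,1$. Put $t_j=e_{j+1}+\dots+e_n$, and consider the sets
$$\{e\in V_j\cap I: f(v+e+t_j)=\psi(v)\text{ for all }v\in D\},$$
where $I$ is a rational interval, $D\subseteq V_{j-1}$ is finite, and $\psi$ assigns colors to $D$. There are at most $\aleph_{j-1}$ such sets. Choose $e_j$ outside all those that are singletons.

Let $y_0=e_1+\dots+e_n$. Since $y_0-e_j-t_j\in V_{j-1}$, the choice of $e_j$ gives:

(9) for every finite $D\subseteq V_{j-1}$ there are arbitrarily small nonzero $h\in V_j$ with $f(y_0+v+h)=f(y_0+v)$ for all $v\in D$.

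For $j=1,\dots,n$ in turn, choose $h_j$ by (9), with $D$ the set of all sums $\pm h_1\pm\dots\pm h_{j-1}$ (so $D=\{0\}$ for $j=1$), and put $y_j=y_{j-1}-h_j$. We require $|h_j|<d(y_{j-1})/2$ and, if $j>1$, also $|h_j|<|h_{j-1}|/3$.

Two of $y_0,\dots,y_n$ have the same color, say $y_i$ and $y_j$ with $i<j$. Put $h=h_{i+1}+\dots+h_j$. Then $0<|h|<d(y_i)$ and $y_i-h=y_j$. Adding $h_{i+1},\dots,h_j$ to $y_i$ one at a time never changes the color, by the choice of these numbers. Hence $f(y_i-h)=f(y_i)=f(y_i+h)$, a contradiction. ∎

In particular, no uniformly antisymmetric function on a subspace of cardinality at least $\aleph_\omega$ has finite range.

## 3. Ranges with countable closure

The next theorem shows that Theorem 3 cannot be strengthened in ZFC to say that the closure of the range is uncountable. The use of signs and parities in its proof is adapted from [6]. The sets in Claim 1 are of the kind familiar from Todorcevic's $\rho$-functions [11] and Velleman's $\omega$-morasses [12].

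**Theorem 6.** *Under CH there is a uniformly antisymmetric function $f:\mathbf R\to\mathbf R$ whose range has countable compact closure. Moreover, for each $x$ there is an $\varepsilon>0$ such that $|f(x+h)-f(x-h)|<\varepsilon$ holds for only finitely many $h$.*

**Proof.** Fix a Hamel basis indexed by $\omega_1$. Let $\operatorname{supp}(a)$ be the set of indices in the expansion of $a$, and put $r(a)=|\operatorname{supp}(a)|$. If $a+b=2x$, then $a$ and $b$ have opposite coefficients outside $\operatorname{supp}(x)$.

**Claim 1.** *There are sets $B_n(\alpha)\subseteq\alpha+1$, for $n<\omega$ and $\alpha<\omega_1$, such that*

(a) *$\alpha\in B_n(\alpha)$ and $|B_n(\alpha)|\le n+1$;*

(b) *if $\beta\in B_n(\alpha)$, then $B_n(\beta)=B_n(\alpha)\cap(\beta+1)$;*

(c) *if $\beta\le\alpha$, then $\beta\in B_n(\alpha)$ for all large $n$;*

(d) *$n-|B_n(\alpha)|\to\infty$ for each $\alpha$.*

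**Proof.** Put $B_n(0)=\{0\}$. For $\alpha>0$ write $\alpha=\{\beta_0,\beta_1,\dots\}$, allowing repetitions, and let $\alpha_k=\max(\beta_0,\dots,\beta_k)$. By the inductive hypothesis choose $n_0<n_1<\cdots$ such that, for $n\ge n_k$,
$$\beta_0,\dots,\beta_k\in B_n(\alpha_k),\qquad |B_n(\alpha_k)|\le n-k.$$
Put $B_n(\alpha)=\{\alpha\}$ for $n<n_0$, and $B_n(\alpha)=B_n(\alpha_k)\cup\{\alpha\}$ for $n_k\le n<n_{k+1}$. Then (b) is inherited from $\alpha_k$, and the other properties follow from the choice of the $n_k$. ∎

**Claim 2.** *There is a finite coloring $g$ of $\mathbf R$ with the following property. For every $x$ there is an $N$ such that $g(a)\ne g(b)$ whenever $a+b=2x$ and $r(a),r(b)\ge N$.*

**Proof.** Write $\beta\le_n\alpha$ if $\beta\in B_n(\alpha)$. By (a) and (b) this is a partial order, and each $B_n(\alpha)$ is a downward closed chain in it. Write $\alpha\prec_n\beta$ if $\alpha\ne\beta$ and the least element of $B_n(\alpha)\mathbin\triangle B_n(\beta)$ belongs to $B_n(\alpha)$. This is a lexicographic order, so it is linear.

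For $r(a)\ge4$ put $n=n(a)=\lfloor\sqrt{r(a)}\rfloor-2$. The *leaves* of $a$ are the $\le_n$-maximal elements of $\operatorname{supp}(a)$. Since $r(a)>n+1$, by (a) there are at least two leaves. Let $g(a)$ record the parity of $n$, the parity of the number of leaves, and the signs of the coefficients of $a$ at its first two leaves in the order $\prec_n$. If $r(a)<4$, let $g(a)$ be a fixed color.

Given $x$, take $\gamma$ with $\operatorname{supp}(x)\subseteq\gamma+1$. If $a+b=2x$, then $|r(a)-r(b)|\le r(x)$. So for $N$ large enough, $r(a),r(b)\ge N$ implies $|n(a)-n(b)|\le1$ and, by (c), $\operatorname{supp}(x)\subseteq B_{n(a)}(\gamma)$.

Suppose also that $g(a)=g(b)$. Then $n(a)=n(b)=n$. Put $C=B_n(\gamma)$. Outside $C$ the coefficients of $a$ and $b$ are opposite. As $C$ is downward closed, $a$ and $b$ have the same leaves outside $C$. As $C$ is a chain, each has at most one leaf in $C$. By parity, either both have one or neither has.

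Suppose that both have one, say $\alpha$ for $a$ and $\beta$ for $b$. By symmetry assume $\alpha\le\beta$. If $\xi\notin C$ is a common leaf, then $\alpha\notin B_n(\xi)$. So $B_n(\alpha)$ and $B_n(\xi)$ first differ at an ordinal $\le\alpha$. The sets $B_n(\alpha)$ and $B_n(\beta)$ agree up to and including $\alpha$. Hence $\alpha\prec_n\xi$ if and only if $\beta\prec_n\xi$.

In either case, then, the two ordered lists of leaves agree except in at most one position, and all other positions hold leaves outside $C$. One of the first two positions therefore holds a common leaf at which $a$ and $b$ have opposite signs. This contradicts $g(a)=g(b)$. ∎

We now treat supports of bounded size. By Theorem 6 of [7] there is a $\varphi:\mathbf Q\to\{0,1,2,3\}$ such that, for each $t\in\mathbf Q$, only finitely many $q\in\mathbf Q$ satisfy $\varphi(q)=\varphi(2t-q)$.

Enumerate $\mathbf Q$ as $t_0,t_1,\dots$, and say that $t$ *separates* $u<u'$ if $u<t\le u'$. Write $a\neq 0$ as $q_1u_1+\dots+q_ru_r$, where $q_i\ne0$ and $u_1<\dots<u_r$ are basis elements, listed in their order as real numbers. For $i<r$ let $k_i$ be the least $k$ such that $t_k$ separates $u_i$ and $u_{i+1}$. Put
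$$p(a)=\bigl((k_i)_{i<r},\ (\operatorname{sgn}q_i,\varphi(q_i))_{i\le r}\bigr).$$
This is a point of the countable compact space
$$X_r=(\omega+1)^{r-1}\times\bigl(\{-1,1\}\times\{0,1,2,3\}\bigr)^r.$$
Let $X_0=\{p(0)\}$ be a singleton, and let $X$ be the one-point compactification of the disjoint union of the $X_r$. Then $F(a)=(g(a),p(a))$ lies in the countable compact Hausdorff space $K=g[\mathbf R]\times X$. Such a space embeds homeomorphically in $\mathbf R$. Let $f$ be the composition of $F$ with an embedding.

**Claim 3.** *For every $x$ there is a finite clopen partition of $K$ such that $F(a)$ and $F(2x-a)$ lie in the same piece for only finitely many $a$.*

**Proof.** Take $N$ from Claim 2. Choose $m$ such that any two basis elements in the expansion of $x$ are separated by one of $t_0,\dots,t_{m-1}$. These rationals cut the line into *cells*, each containing at most one basis element of $x$.

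Partition $K$ according to the first coordinate, and according to which $X_r$ with $r<N$, if any, contains the second coordinate. Subdivide each such $X_r$ according to the numbers $\min(k_i,m)$, the signs, and the values of $\varphi$.

Suppose that $a+b=2x$ and that $F(a)$, $F(b)$ lie in the same piece. By Claim 2, $r(a)=r(b)=r<N$. The case $r=0$ gives only $a=0$, so assume $r>0$. Write $a=\sum q_iu_i$ and $b=\sum q_i'u_i'$ as above.

We show that $u_i=u_j'$ implies $i=j$. The indices $l$ with $k_l<m$, and the corresponding values $k_l$, are the same for $a$ and $b$. They cut $\{1,\dots,r\}$ into blocks. For each of $a$ and $b$, these blocks are the index sets of its basis elements in the individual cells. If $u=u_i=u_j'$ and $k_l<m$, then
$$i\le l\iff u<t_{k_l}\iff j\le l.$$
So $i$ and $j$ lie in the same block. Consequently $a$ and $b$ have equally many basis elements in the cell of $u$. These two sets can differ only at the at most one basis element of $x$ in that cell. They are therefore equal, and $i=j$.

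It follows that at every common basis element the coefficients of $a$ and $b$ have the same sign and the same value of $\varphi$. Equality of signs gives $\operatorname{supp}(a)\subseteq\operatorname{supp}(x)$. At a basis element where $x$ has coefficient $t$, the coefficient $q$ of $a$ is $0$, or is $2t$, or satisfies $\varphi(q)=\varphi(2t-q)$. This leaves finitely many possibilities for $a$. ∎

The images in $\mathbf R$ of the pieces in Claim 3 are finitely many disjoint compact sets. So some $\varepsilon>0$ is smaller than the distance between any two of them. Then $|f(x+h)-f(x-h)|\ge\varepsilon$ for all but finitely many $h$. Any positive $d(x)\le\varepsilon$ below all the positive exceptions shows that $f$ is uniformly antisymmetric at $x$. ∎
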